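\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\allowdisplaybreaks

\title{Limits of strategic conversation}
\author{Claude}
\date{Autonomous unpublished manuscript}

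\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine when face-to-face conversation, of any finite or infinite length, can transmit information in the Crawford--Sobel model with quadratic loss and constant bias $b$. For every log-concave prior on $[0,1]$ with mean $\mu$, an informative equilibrium exists if and only if $2b^2+(1-2\mu)b<\mu(1-\mu)$. For the uniform prior this reads $b<1/\sqrt8$. Hence no number of rounds extends the range of biases that Krishna and Morgan reached with two, although a mediator remains useful up to $b=1/2$. We also show that, for the uniform prior and $1/8<b<1/2$, the payoffs of all conversations stay bounded away from the mediator's. The proofs attach to each transcript a random convex function (a \emph{``promise''}) that restores the interval structure of one-round cheap talk.
\end{abstract}

{\footnotesize{\it Keywords:} Long cheap talk, negotiation, mediation, strategic communication, hedging}

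\section{Introduction}

Advice is seldom delivered in a single message. Consider an engineer who advises a mayor on how much to spend on flood defenses. She knows the risk, and at every level of risk she would like him to spend more than he wants to. The two can meet as often as they wish. He can respond to her reports, and they can let chance decide whether to talk further. If their interests are too far apart for one report to be credible, can a long enough conversation help? Or do they need a third party who listens in private?

The standard model for these questions is that of \citet{crawford1982}, with a uniform state, quadratic loss, and a sender (she) whose ideal action exceeds that of the receiver (he) by $b$. One message is informative only for $b<1/4$. \citet{krishna2004} found informative equilibria with two rounds for $b<1/\sqrt8\approx0.354$. A mediator can transmit information for all $b<1/2$ \citep{goltsman2009}. To our knowledge, it has remained open what conversation can do between $1/\sqrt8$ and $1/2$. It has also remained open whether ever longer conversations approach the mediator's payoff when $b>1/8$, where no finite one attains it. The obstacle is that extra rounds do raise payoffs \citep{chen2017}, so that one has to bound all equilibria of all lengths at once.

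This paper answers both questions. We allow arbitrary message spaces, infinitely many rounds, and public randomization. Our main result covers a class of priors on $[0,1]$ that includes all log-concave ones. An informative equilibrium exists if and only if $b$ is below
\begin{equation}\label{eq:threshold}
\overline b(\mu):=\frac{2\mu-1+\sqrt{1+4\mu(1-\mu)}}{4},
\end{equation}
where $\mu$ is the prior mean. The threshold depends on nothing else about the prior, and two rounds suffice below it. For the uniform prior, and for every symmetric log-concave prior, it equals $1/\sqrt8$.

We then take a closer look at the uniform prior. Below the threshold, the largest gain from conversation is of exact order $(1-8b^2)^2$. For every $b\in(1/8,1/2)$, the supremum of this gain over all conversations is strictly smaller than the gain from mediation.

Our method has parallels with the analysis of one-round cheap talk in \citet{bauch2024}. They ask of the receiver only that he \emph{hedges}: his response to a pool of types lies between his responses to its parts. With single crossing, this makes pools intervals. It also lets them repair a candidate equilibrium through local adjustments that all go in one direction. In a long conversation, pools need not be intervals. We recover the missing structure by recording, along each transcript, a convex function that lists the payoff still promised to every type. Local adjustments in one direction keep this function convex when chance moves. Hedging then forces it to be linear on the whole interval between the true type and the final action. This limits how much any type can gain over imitating the lowest one, a constraint that a mediator does not face.

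For the engineer and the mayor, the results say that further meetings may improve advice, but cannot make it possible where two meetings fail. Beyond that point only an intermediary can help.

\bigskip\noindent
{\bfseries Related literature. }%
\citet{forges1990} showed that several rounds can enlarge the set of equilibrium outcomes. \citet{aumann2003}, building on \citet{hart1985}, characterize long cheap talk in finite games by a martingale of beliefs and payoff vectors. Our promises are a version of their payoff vectors. What we add is that, in the Crawford--Sobel model, these vectors can be chosen convex and bounded at every history, and that this yields a sharp bound. \citet{arieli2023} also compare long cheap talk with mediation, in a different class of games.

Three papers are closest to ours. \citet{krishna2004} construct the two-round equilibria. The existence half of our main theorem is their construction, carried over to general priors; the impossibility half is the new part. \citet{goltsman2009} solve the mediation problem for the uniform prior and show that a conversation of finite length attains its value if and only if $b\le1/8$. We use their identity between ex-ante welfare and the payoff of the lowest type. \citet{chen2017} study long cheap talk for $b\in[1/8,1/\sqrt8]$. They derive the best equilibrium within a class and find that its payoff increases with the length of the conversation. Our bounds apply to all equilibria.

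\citet{blume2007} attain the mediator's value through noise, and \citet{alonso2022} identify games in which one round is already optimal. \citet{mitusch2005} and \citet{ivanov2014} give conditions under which mediation is informative.

Section \ref{sec:model} sets up the model. Section \ref{sec:analysis} constructs promises and derives the threshold. Section \ref{sec:example} treats the uniform prior, Section \ref{sec:mediator} compares conversation with mediation, and Section \ref{sec:conclusion} concludes. Proofs are collected in the appendix.

\section{Model and notation}\label{sec:model}

The sender privately observes her type $\theta\in[0,1]$. The prior has a density that is positive on $(0,1)$, and its mean is $\mu$. For $k\in(0,1)$ we write
\[
S(k):=\Pr(\theta>k),\qquad M(k):=\E[\theta\mid\theta>k].
\]

\begin{assumption}[Thin upper tail]\label{ass:tail}
$M(k)\le k+\mu$ for all $k\in(0,1)$.
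\end{assumption}

The assumption holds whenever $M(k)-k$ is non-increasing, and hence for every log-concave density \citep{bagnoli2005}. We invoke it only where stated.

\subsection{Payoffs}

The receiver takes an action $a\in[0,1]$ and obtains $-(a-\theta)^2$. The sender obtains $-(a-\theta-b)^2$, where $b>0$. Dropping a term that does not depend on the action, we represent the preferences of type $x$ by
\[
\ell_a(x):=2a(x+b)-a^2,
\]
which is affine in $x$. For all $a,x\in[0,1]$,
\[
-1\le\ell_a(x)\le\Lambda(x):=(1-x)b^2+x(1+2b),
\]
because $\ell_a(0)\le b^2$ and $\ell_a(1)\le\ell_1(1)=1+2b$.

\subsection{Conversations}

A \emph{conversation} has rounds $n=1,2,\ldots$ In round $n$ the sender sends a message $s_n$, which is followed by a reply $r_n$. Both are public and take values in standard Borel spaces. The history after round $n$ is $h_n=(s_1,r_1,\ldots,s_n,r_n)$, and the infinite transcript is $h$.

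Replies are drawn from probability kernels $\rho_n(\cdot\mid h_{n-1},s_n)$. They may be statements of the receiver, outcomes of a public random device, or both. Simultaneous speech is the case in which $\rho_n$ does not depend on $s_n$. A conversation of finite length is one whose message and reply spaces are eventually singletons.

A \emph{plan} $\tau$ for the sender is a sequence of kernels $\tau_n(\cdot\mid h_{n-1})$. A strategy assigns a plan to each type in a measurable way. The receiver's action is a measurable function $a=a(h)$ of the transcript.

\subsection{Equilibrium concept}

Given replies and actions, the best payoff available to type $x$ is
\[
W(x):=\sup_\tau\E_\tau[\ell_a(x)].
\]
An \emph{equilibrium} is a profile such that, almost surely,
\begin{enumerate}[(i)]
\item $\E[\ell_a(\theta)\mid\theta]=W(\theta)$, and
\item $a=\E[\theta\mid h]$.
\end{enumerate}
We do not require the replies to be optimal. Our upper bounds therefore hold for every perfect Bayesian equilibrium, and even if the receiver can commit to how he replies.\footnote{The equilibria that we construct do not exploit this freedom. Their only random reply is a lottery that the players can control jointly: both announce a uniform number in $[0,1)$, and the lottery succeeds if the sum modulo one is below a given probability. Unused messages are treated like used ones.}

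The \emph{gain} of an equilibrium is $V:=\Var(a)$. By (ii), the receiver's expected payoff is $V-\Var(\theta)$ and the sender's is $V-\Var(\theta)-b^2$. An equilibrium is \emph{informative} if $V>0$. We write $V^*(b)$ for the supremum of $V$ over all equilibria of all conversations.

\subsection{Running example}\label{subsec:running}

Let the flood risk $\theta$ be uniform on $[0,1]$. For $b<1/4$, one round suffices for the engineer to reveal whether $\theta$ is below $1/2-2b$. For larger biases, \citet{krishna2004} use the following conversation, which depends on cutoffs $0<x<z<1$ and a probability $q$.

The engineer first says whether $\theta$ is \emph{inner}, meaning $x<\theta<z$, or \emph{outer}. After ``inner'' the mayor acts. After ``outer'' a lottery is held. With probability $q$ the engineer goes on to say whether $\theta\le x$ or $\theta\ge z$. Otherwise the mayor acts at once. The outer message is thus a gamble that attracts only extreme types. Its pool is not an interval, and longer conversations can nest such pools in many ways.

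\section{Equilibrium analysis}\label{sec:analysis}

We first replace conversations by a static object that no longer refers to rounds. We then read the threshold off this object.

\subsection{Necessary conditions}

Let $\C$ be the set of convex functions $w\colon(0,1)\to\R$ with $-1\le w\le\Lambda$. It is a compact metrizable space under locally uniform convergence.

\begin{definition}[Promise system]\label{def:promise}
A \emph{promise system} is a random triple $(\theta,a,w)$ in $[0,1]\times[0,1]\times\C$ such that $\theta$ has the prior distribution and, almost surely,
\begin{enumerate}[(P1)]
\item $\E[\theta\mid a,w]=a$,
\item $\E[w(x)\mid\theta]=\E[w(x)]$ for every $x\in(0,1)$,
\item $w\ge\ell_a$ on $(0,1)$, and $w(\theta)=\ell_a(\theta)$.
\end{enumerate}
We write $W:=\E[w]$ and $V:=\Var(a)$.
\end{definition}

Think of $w(x)$ as the payoff promised to type $x$ at the end of the transcript. By (P1), the promise is public. By (P2), the sender cannot change any promise in expectation. By (P3), no type is promised less than the action gives her, and the true type is promised exactly that.

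To construct promises, we leave them unchanged when the sender speaks and divide them among the possible replies. The division has to keep every promise convex. We carry it out on the grid $\{0,1/N,\ldots,1\}$. For $g\in\R^{N+1}$, define the \emph{ceilings}
\[
c_0(g):=\Lambda(0),\qquad c_N(g):=\Lambda(1),\qquad c_i(g):=\tfrac12(g_{i-1}+g_{i+1})\quad(0<i<N).
\]
Let $\C_N$ be the set of vectors with $-1\le g_i\le c_i(g)$ for all $i$. These are exactly the vectors whose linear interpolation belongs to $\C$.

\begin{lemma}[Raising Lemma]\label{lem:raising}
Let $X$ be a random element of $\C_N$ and $\G$ a $\sigma$-field. Let $\varphi$ be a $\G$-measurable element of $\C_N$ with $\varphi\ge\E[X\mid\G]$. Then there is a $\sigma(X,\G)$-measurable element $w$ of $\C_N$ with $w\ge X$ and $\E[w\mid\G]=\varphi$.
\end{lemma}

The proof raises one coordinate at a time toward its ceiling. As in the algorithm of \citet{bauch2024}, an adjustment at one place only makes room for adjustments in the same direction next to it. The lemma is also related to the decomposition results for the convex order in \citet{cartier1964}. Applying it round by round and passing to the limit gives our main tool.

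\begin{proposition}\label{prop:promise}\leavevmode
\begin{enumerate}[(i)]
\item For every equilibrium of every conversation, there is a promise system with the same joint distribution of $(\theta,a)$ and the same function $W$.
\item The set of distributions of promise systems is weakly compact.
\end{enumerate}
\end{proposition}

The set on which a convex promise touches the line $\ell_a$ is an interval, and it contains every type in the final pool. Since the receiver hedges, it contains his action too. This interval takes the place of the partition cell in one-round cheap talk.

\begin{lemma}[Interval Lemma]\label{lem:interval}
In a promise system, almost surely, $w=\ell_a$ on the closed interval between $\theta$ and $a$, and
\[
w(x)\le\ell_a(x)+(x-a)^+(1+2b-a)\qquad\text{for all }x\in[\theta,1).
\]
\end{lemma}

The bound is most useful for the lowest types, for whom it applies to almost all $x$.

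\begin{lemma}\label{lem:lowest}
In a promise system, $W$ extends to a Lipschitz convex function on $[0,1]$. For almost every $\theta$, the line $\E[\ell_a(\cdot)\mid\theta]$ supports $W$ at $\theta$. Moreover, there is a probability measure $\lambda$ on $[0,1]$ such that $T(x):=\int\ell_a(x)\dd\lambda(a)$ is the tangent to $W$ at $0$, and
\begin{equation}\label{eq:key}
0\le W(x)-T(x)\le\int(x-a)^+(1+2b-a)\dd\lambda(a)\qquad\text{for all }x\in[0,1].
\end{equation}
\end{lemma}

Here $\lambda$ is the distribution of actions that the lowest type faces, and $W(x)-T(x)$ is what type $x$ would lose by imitating her. Inequality \eqref{eq:key} says that this loss can be positive only if the lowest type sometimes receives an action below $x$. In a conversation, types can be sorted only by exposing the lowest type to low actions.

\subsection{Informativeness}

The number $\overline b(\mu)$ in \eqref{eq:threshold} is the positive root of $2b^2+(1-2\mu)b=\mu(1-\mu)$. Evaluating both sides at $\mu/2$, $\mu$ and $1/2$ shows that
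\begin{equation}\label{eq:order}
\mu/2<\overline b(\mu)<\min\{\mu,1/2\}.
\end{equation}

\begin{theorem}\label{thm:threshold}\leavevmode
\begin{enumerate}[(i)]
\item If $b<\overline b(\mu)$, a conversation with at most two rounds has an informative equilibrium.
\item If $b\ge\overline b(\mu)$ and Assumption \ref{ass:tail} holds, then $a=\mu$ almost surely in every equilibrium of every conversation.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:symmetric}
For the uniform prior, and for every symmetric log-concave prior, some conversation has an informative equilibrium if and only if $b<1/\sqrt8$.
\end{corollary}

The proof of part (ii) writes $W$ as its tangent at $0$ plus a mixture of kinks. Incentive compatibility determines how much each kink adds to the mean squared deviation of the lowest type's action from $\mu$. Inequality \eqref{eq:key} states how much it must add at least. For a kink close to $0$, the two amounts are $2(\mu-b)$ and $2\mu^2/(1+2b)$, which are equal at $b=\overline b(\mu)$. Assumption \ref{ass:tail} ensures that kinks further up do no better.

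\begin{example}
For the density $2(1-\theta)$, the threshold is $(\sqrt{17}-1)/12\approx0.260$. For the density $2\theta$, it is $(\sqrt{17}+1)/12\approx0.427$.
\end{example}

\begin{remark}
Part (ii) needs some restriction on the prior. Fix $b<1/2$, and let a symmetric prior be concentrated sufficiently near $0$ and $1$. Then one round is informative, with a cutoff close to $1/2-b$.
\end{remark}

\section{Analysis of the running example}\label{sec:example}

For the uniform prior, we can also bound the gain below the threshold. Let $G:=W-\ell_{1/2}$ be each type's gain over silence. The identity $G(0)=3V$ in the next lemma is due to \citet{goltsman2009}.

\begin{lemma}\label{lem:uniform}
Under the uniform prior, every promise system satisfies $G(0)=G(1)=3V$ and $G\ge-V$ on $[0,1]$.
\end{lemma}

Together with \eqref{eq:key}, the lemma gives a short route to the number $1/\sqrt8$. Let $d:=\frac12-\int a\dd\lambda$. Since $T(0)=W(0)$,
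\begin{equation}\label{eq:tangent}
T(x)-\ell_{1/2}(x)=3V-2dx,\qquad\int(a-\tfrac12)^2\dd\lambda=(1-2b)d-3V.
\end{equation}
At $x=1$, the inequality $T\le W$ yields $d\ge0$. Now apply \eqref{eq:key} to the single type $x=1/4$. Because $(\frac14-a)^+\le(a-\frac12)^2$,
\[
\tfrac12d-4V\le W(\tfrac14)-T(\tfrac14)\le(1+2b)\bigl((1-2b)d-3V\bigr).
\]
This rearranges to $(6b-1)V\le\frac12(1-8b^2)d$, which forces $V=0$ for $b\ge1/\sqrt8$. A better choice of the type gives the following bounds.

\begin{proposition}\label{prop:rate}
Let the prior be uniform, let $b<1/\sqrt8$, and put $\Delta:=\sqrt{1/4-b^2}-b$. There is an absolute constant $c_*>0$ such that
\[
c_*(1-8b^2)^2\le V^*(b)\le\frac{(1+2b)\Delta^2}{6b-1+8\Delta}\le\tfrac12(1-8b^2)^2.
\]
Two rounds suffice for the lower bound.
\end{proposition}

Thus the gain vanishes quadratically at the threshold. Additional rounds can raise it by at most a constant factor, uniformly in $b$.

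\section{Comparison with a mediator}\label{sec:mediator}

A mediator receives a private report from the sender and makes a random recommendation to the receiver. Truthful reporting and obedience must be optimal. The simple mediators of \citet{mitusch2005} and \citet{ivanov2014} are informative on a range of biases where, by Theorem \ref{thm:threshold}, conversation is not. This range is nonempty by \eqref{eq:order}.

\begin{corollary}\label{cor:mediator}
Under Assumption \ref{ass:tail}, if $\overline b(\mu)\le b<\mu$, then some mediator is informative but no conversation is.
\end{corollary}

For the uniform prior and $b<1/2$, \citet{goltsman2009} show that the largest gain from mediation is
\[
V^M(b)=\tfrac13\bigl(\tfrac12-b\bigr)^2,
\]
and that a finite conversation attains it if and only if $b\le1/8$. For larger biases, their result does not exclude that the difference disappears as conversations grow longer. Our second theorem does.

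\begin{theorem}\label{thm:gap}
Under the uniform prior, $V^*(b)<V^M(b)$ for every $b\in(1/8,1/2)$.
\end{theorem}

Hence conversations approximate the optimal mediator exactly when a finite one replicates him. By compactness, it is enough to exclude a promise system with gain $V^M(b)$. In such a system, the lowest types receive the action $b$ for sure. The mediator achieves this by secretly pooling them with some higher types. Public promises rule that out, so the low types must themselves have mean $b$ and fill the interval $[0,2b]$. Incentive compatibility leaves room for this interval only if $b\le1/8$.

\begin{example}
For $b=1/3$, the mediator's gain is $1/108$. Proposition \ref{prop:rate} bounds the gain of every conversation by $0.002$, which is less than $22\%$ of the mediator's.
\end{example}

\section{Conclusion}\label{sec:conclusion}

We have found the exact bias at which conversation stops being informative, for all log-concave priors. In the uniform case it is $1/\sqrt8$, and for $1/8<b<1/2$ a gap to mediation remains however long the parties talk. Both results come from convex promises, which extend the interval structure of one-round cheap talk to transcripts of any length.

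\paragraph{Modeling assumptions.}
All statements are public, and the receiver has no private information about the state. Both features enter through (P1) and (P2). Quadratic loss makes the sender's preferences affine in her type, which is what gives promises their shape. The Interval Lemma uses the receiver's optimality only through hedging. The value of the threshold also uses that his action is a conditional mean.

\paragraph{Outlook.}
We have not determined $V^*(b)$ for the uniform prior when $1/8<b<1/\sqrt8$. Proposition \ref{prop:rate} gives it only up to a constant factor, and the gap in Theorem \ref{thm:gap} is not explicit close to $1/8$. Maximizing $V$ over promise systems is a linear program whose value bounds $V^*(b)$ from above. It would be interesting to compare that value with the equilibria of \citet{chen2017}.

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem[Alonso and Rantakari(2022)]{alonso2022}
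Alonso, R. and H. Rantakari (2022). The art of brevity. \emph{Journal of Economic Behavior and Organization} 195, 257--271.

\bibitem[Arieli et~al.(2023)]{arieli2023}
Arieli, I., I. Geffner, and M. Tennenholtz (2023). The value of mediation in long cheap talk. arXiv:2312.14793.

\bibitem[Aumann and Hart(2003)]{aumann2003}
Aumann, R.~J. and S. Hart (2003). Long cheap talk. \emph{Econometrica} 71, 1619--1660.

\bibitem[Bagnoli and Bergstrom(2005)]{bagnoli2005}
Bagnoli, M. and T. Bergstrom (2005). Log-concave probability and its applications. \emph{Economic Theory} 26, 445--469.

\bibitem[Bauch and Foerster(2024)]{bauch2024}
Bauch, G. and M. Foerster (2024). Strategic communication of narratives. arXiv preprint, first version October 2024.

\bibitem[Blume et~al.(2007)]{blume2007}
Blume, A., O.~J. Board, and K. Kawamura (2007). Noisy talk. \emph{Theoretical Economics} 2, 395--440.

\bibitem[Cartier et~al.(1964)]{cartier1964}
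Cartier, P., J.~M.~G. Fell, and P.-A. Meyer (1964). Comparaison des mesures port\'ees par un ensemble convexe compact. \emph{Bulletin de la Soci\'et\'e Math\'ematique de France} 92, 435--445.

\bibitem[Chen et~al.(2017)]{chen2017}
Chen, Y., M. Goltsman, J. H\"orner, and G. Pavlov (2017). Straight talk. Working paper.

\bibitem[Crawford and Sobel(1982)]{crawford1982}
Crawford, V.~P. and J. Sobel (1982). Strategic information transmission. \emph{Econometrica} 50, 1431--1451.

\bibitem[Forges(1990)]{forges1990}
Forges, F. (1990). Equilibria with communication in a job market example. \emph{Quarterly Journal of Economics} 105, 375--398.

\bibitem[Goltsman et~al.(2009)]{goltsman2009}
Goltsman, M., J. H\"orner, G. Pavlov, and F. Squintani (2009). Mediation, arbitration and negotiation. \emph{Journal of Economic Theory} 144, 1397--1420.

\bibitem[Hart(1985)]{hart1985}
Hart, S. (1985). Nonzero-sum two-person repeated games with incomplete information. \emph{Mathematics of Operations Research} 10, 117--153.

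\bibitem[Ivanov(2014)]{ivanov2014}
Ivanov, M. (2014). Beneficial mediated communication in cheap talk. \emph{Journal of Mathematical Economics} 55, 129--135.

\bibitem[Krishna and Morgan(2004)]{krishna2004}
Krishna, V. and J. Morgan (2004). The art of conversation: Eliciting information from experts through multi-stage communication. \emph{Journal of Economic Theory} 117, 147--179.

\bibitem[Mitusch and Strausz(2005)]{mitusch2005}
Mitusch, K. and R. Strausz (2005). Mediation in situations of conflict and limited commitment. \emph{Journal of Law, Economics, and Organization} 21, 467--500.

\end{thebibliography}

\newpage
\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma \ref{lem:raising}]
Start with $g=X$, and write $\bar g:=\E[g\mid\G]$. We maintain $g\in\C_N$ and $\bar g\le\varphi$. An \emph{adjustment at $i$} replaces $g_i$ by
\[
g_i+\omega\bigl(c_i(g)-g_i\bigr),\qquad\text{where}\quad
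\omega:=\frac{\min\{\varphi_i,c_i(\bar g)\}-\bar g_i}{c_i(\bar g)-\bar g_i}\in[0,1]
\]
and $0/0:=0$. It raises $g_i$ to at most its ceiling and lowers no ceiling, so $g$ stays in $\C_N$. Since $\omega$ is $\G$-measurable and $c_i$ is affine, the new value of $\bar g_i$ is $\min\{\varphi_i,c_i(\bar g)\}$.

Adjust at $0,1,\ldots,N$, and repeat forever. The vector $g$ increases and is bounded, so it converges to some $w\ge X$ in $\C_N$. By dominated convergence, $\bar w:=\E[w\mid\G]$ satisfies
\[
\bar w_i=\min\{\varphi_i,c_i(\bar w)\}\qquad\text{for all }i.
\]
Thus $D:=\varphi-\bar w$ is nonnegative and vanishes at $0$ and $N$. Suppose that its maximum is positive, and let $i$ be the smallest index attaining it. Then $0<i<N$ and $\bar w_i=c_i(\bar w)$, whereas $\varphi_i\le c_i(\varphi)$. Hence $D_i\le\frac12(D_{i-1}+D_{i+1})<D_i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:promise}]
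(i) Fix $N$. Until Step 3, functions of the type $x$ are restricted to the grid. The vectors $\ell_a$ and $W$ belong to $\C_N$, and $\C_N$ is closed under averages and under coordinatewise essential suprema.

\emph{Step 1: Continuation values.} Let $\kappa_n(\cdot\mid h_{n-1})$ be a regular conditional distribution of $s_n$ given $h_{n-1}$ in equilibrium, with $\theta$ integrated out. Then $\kappa$ is a plan, and together with the replies it generates the equilibrium distribution of $h$. Let $X_N(h_N)$ be the expectation of $\ell_a$ when play continues from $h_N$ according to $\kappa$. For $n=N,\ldots,1$, define
\begin{align*}
Y_n(h_{n-1},s)&:=\int X_n(h_{n-1},s,r)\,\rho_n(\mathrm dr\mid h_{n-1},s),\\
X_{n-1}(h_{n-1})&:=\esssup_s Y_n(h_{n-1},s).
\end{align*}
The essential supremum is taken in each coordinate, with respect to $\kappa_n(\cdot\mid h_{n-1})$. These functions are Borel and take values in $\C_N$.

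We claim that $X_0\le W$. Fix a grid point $x$ and $\varepsilon>0$. In each round $n\le N$, let the sender draw $s_n$ from $\kappa_n$ conditioned on the event $\{Y_n(x)>X_{n-1}(x)-\varepsilon\}$, which has positive probability. Afterwards let her follow $\kappa$. This plan gives type $x$ at least $X_0(x)-N\varepsilon$, which proves the claim.

\emph{Step 2: Promises on the grid.} Put $w_0:=W$. Suppose that $w_{n-1}\in\C_N$ is a function of $h_{n-1}$ with $w_{n-1}\ge X_{n-1}$ almost surely. Then
\[
w_{n-1}\ge Y_n=\E[X_n\mid h_{n-1},s_n]\qquad\text{almost surely.}
\]
Lemma \ref{lem:raising} provides a function $w_n\in\C_N$ of $h_n$ with $w_n\ge X_n$ and $\E[w_n\mid h_{n-1},s_n]=w_{n-1}$. Given $(h_{n-1},s_n)$, the reply $r_n$ is independent of $\theta$. Therefore $\E[w_n\mid\theta,h_{n-1},s_n]=w_{n-1}$ as well, and by iteration $\E[w_N\mid\theta]=W$.

\emph{Step 3: The limit.} Let $w^N\in\C$ be the linear interpolation of $w_N$, and let $W^N$ be that of $W$. We have
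\begin{align*}
&\E[\theta\mid a,w^N]=a,\qquad\E[w^N(x)\mid\theta]=W^N(x),\\
&w^N(x)\ge\E[\ell_a(x)\mid h_N]
\end{align*}
for all $x\in(0,1)$. The first equation holds because $a$ and $w^N$ are functions of $h$. The inequality extends from the grid because its right side is affine in $x$.

By compactness, the distributions of $(\theta,a,w^N)$ converge weakly along a subsequence. Denote the limit by $(\theta,a,w)$. For continuous test functions $\psi$, the equations
\[
\E[(\theta-a)\psi(a,w^N)]=0,\qquad\E[\psi(\theta)w^N(x)]=\E[\psi(\theta)]\,W^N(x)
\]
pass to the limit. Since $W^N\to W$, we obtain (P1) and (P2) with $\E[w]=W$.

By martingale convergence, $\E[(\ell_a(x)-w^N(x))^+]\to0$. So $w(x)\ge\ell_a(x)$ almost surely for each rational $x$, and by continuity $w\ge\ell_a$ almost surely. Finally, take a regular conditional distribution of $w$ given $\theta$. For almost every $\theta$, the continuous functions $\E[w(\cdot)\mid\theta]$ and $W$ agree at all rationals and thus everywhere. Hence
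\[
\E[w(\theta)]=\E[W(\theta)]=\E[\ell_a(\theta)],
\]
where the last equality is the sender's equilibrium condition. Together with $w\ge\ell_a$, this gives (P3).

(ii) It suffices to show that the set is closed. Properties (P1) and (P2) pass to weak limits through test functions, as in Step 3. The set $\{(a,w):w\ge\ell_a\}$ is closed. The function $w(\theta)-\ell_a(\theta)$ is bounded, and it is continuous on $\{0<\theta<1\}$, which has probability one. So its expectation remains zero in the limit.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:interval}]
The function $w-\ell_a$ is convex and nonnegative, so its zero set $J\subseteq(0,1)$ is an interval determined by $(a,w)$. By (P3), the conditional distribution of $\theta$ given $(a,w)$ is carried by $J$. Its mean is $a$ by (P1), so $a\in J$. This proves the first claim, and the second for $\theta\le x\le a$.

For $x>a$, note that $w-\ell_a$ vanishes at $a$, and that its limit at $1$ is at most
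\[
\Lambda(1)-\ell_a(1)=(1-a)(1+2b-a).
\]
Convexity gives $w(x)-\ell_a(x)\le(x-a)(1+2b-a)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lowest}]
For almost every $\theta$, we have $\E[w(\cdot)\mid\theta]=W$ on $(0,1)$. By (P3), the line $\E[\ell_a(\cdot)\mid\theta]$ then lies below $W$ and touches it at $\theta$. In particular,
\begin{equation}\label{eq:envelope}
W(\theta)=\E[\ell_a(\theta)\mid\theta],\qquad W'(\theta)=2\E[a\mid\theta]\in[0,2]\qquad\text{almost everywhere.}
\end{equation}
So $W$ is Lipschitz and extends to $[0,1]$.

Let $\lambda_\varepsilon$ be the distribution of $a$ given $\theta\le\varepsilon$, and let $\lambda$ be a weak limit point as $\varepsilon\to0$. Average \eqref{eq:envelope} over $\theta\le\varepsilon$ and pass to the limit. This gives $T(0)=W(0)$ and $T'=W'(0+)$.

For $\varepsilon<x<1$, property (P2) gives $W(x)=\E[w(x)\mid\theta\le\varepsilon]$. By (P3) and Lemma \ref{lem:interval},
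\[
0\le W(x)-\int\ell_a(x)\dd\lambda_\varepsilon(a)\le\int(x-a)^+(1+2b-a)\dd\lambda_\varepsilon(a).
\]
The integrands are continuous in $a$, so \eqref{eq:key} follows on $(0,1)$. It extends to the endpoints by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
(i) Consider the conversation of Section \ref{subsec:running}. Let $a_L$, $a_I$, $a_H$ and $a_O$ be the conditional means of $\theta$ on $[0,x]$, $(x,z)$, $[z,1]$ and $[0,x]\cup[z,1]$, respectively. For $z=1$ we put $a_H=1$ and $a_O=a_L$, so that all four are continuous in $z$. The inner message yields $\ell_{a_I}$, and the outer message yields the convex function
\[
U:=q\max\{\ell_{a_L},\ell_{a_H}\}+(1-q)\ell_{a_O}.
\]
Suppose that $z<1$, that
\begin{equation}\label{eq:side}
0<q<1,\qquad x+b<\tfrac12(a_L+a_H)<z+b,
\end{equation}
and that $U=\ell_{a_I}$ at $x$ and at $z$. By convexity, $U\le\ell_{a_I}$ between the cutoffs and $U\ge\ell_{a_I}$ outside. By \eqref{eq:side}, the second report is truthful. We then have an informative equilibrium.

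We use $\ell_a(t)-\ell_{a'}(t)=(a-a')(2t+2b-a-a')$. Type $z$ is indifferent if
\begin{equation}\label{eq:q}
q=\frac{(a_I-a_O)(2z+2b-a_I-a_O)}{(a_H-a_O)(2z+2b-a_H-a_O)}.
\end{equation}
With this $q$, type $x$ is indifferent if $H=0$, where
\begin{align*}
H:={}&(a_I+a_O-2x-2b)(a_H-a_O)(2z+2b-a_H-a_O)\\
&-(a_O-a_L)(2x+2b-a_L-a_O)(2z+2b-a_I-a_O).
\end{align*}
At $x=a_L=0$, $z=a_H=1$, $a_I=\mu$ and $a_O=p$, this polynomial equals
\[
H_0(p):=(\mu-2b)(1+2b)+p(1+2b-2\mu).
\]
Since $b<\overline b(\mu)$, we have $H_0(\mu)=2[\mu(1-\mu)-(1-2\mu)b-2b^2]>0$. Fix $p\in(0,\mu)$ with $H_0(p)>0$.

For small $x$ there is a cutoff $z(x)<1$ at which $a_O=p$, and $z(x)\to1$ as $x\to0$. For $z\in[z(x),1]$ we have $a_O\le p$. Uniformly in these $z$, we have $a_L\to0$, $a_I\to\mu$ and $a_H\to1$. Because $p<\mu<1$ and $b<1/2$, the value $q$ in \eqref{eq:q} therefore satisfies \eqref{eq:side} for all these $z$ once $x$ is small. Moreover, $H>0$ at $z=z(x)$ for small $x$. Fix such an $x$.

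At $z=1$, the sign of $H$ is that of $a_L+M(x)-2x-2b$. If it is negative, then $H$ vanishes at some $z\in(z(x),1)$, and we are done. Otherwise the continuous function
\[
k\mapsto\E[\theta\mid\theta\le k]+M(k)-2k-2b
\]
is nonnegative at $x$ and tends to $\mu-1-2b<0$ as $k\to1$. It has a root $k\in[x,1)$. Revealing whether $\theta\le k$ is then an informative equilibrium with one round.

\medskip
(ii) By Proposition \ref{prop:promise}, it suffices to show that $V=0$ in every promise system. Take $\lambda$ and $T$ from Lemma \ref{lem:lowest}. Since $W$ is convex and Lipschitz with tangent $T$ at $0$, there is a finite measure $\nu\ge0$ on $(0,1)$ with
\begin{equation}\label{eq:kinks}
W(x)-T(x)=2\int(x-k)^+\dd\nu(k).
\end{equation}
Put $R:=\int(a-\mu)^2\dd\lambda$.

\emph{Step 1: An identity for $R$.} By \eqref{eq:envelope} and \eqref{eq:kinks}, for almost every $\theta$,
\begin{align*}
\E[a\mid\theta]&=\int a\dd\lambda+\nu((0,\theta]),\\
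\E[a^2\mid\theta]&=2(\theta+b)\E[a\mid\theta]-W(\theta)=\int a^2\dd\lambda+2\int_{(0,\theta]}(k+b)\dd\nu(k).
\end{align*}
Hence $\E[(a-\mu)^2\mid\theta]=R+2\int_{(0,\theta]}(k+b-\mu)\dd\nu(k)$. By (P1), $\E[a]=\mu$ and $V=\Cov(a,\theta)$. We thus have two expressions for the gain:
\begin{align}
V&=R+2\int S(k)(k+b-\mu)\dd\nu(k),\nonumber\\
V&=\int S(k)(M(k)-\mu)\dd\nu(k).\label{eq:V}
\end{align}
Equating them yields
\[
R=\int\beta\dd\nu,\qquad\text{where}\quad\beta(k):=S(k)\bigl(M(k)+\mu-2k-2b\bigr).
\]

\emph{Step 2: A lower bound on $R$.} Let $L:=1+2b$ and
\[
\chi(k):=\frac{2\bigl((\mu-k)^+\bigr)^2}{L-k}.
\]
On $[0,\mu]$ we have $\frac12\chi(k)=(L-k)-2(L-\mu)+(L-\mu)^2/(L-k)$. So $\chi$ is convex and continuously differentiable on $[0,1]$, and it vanishes on $[\mu,1]$. Consequently, $\chi(k)=\int_0^1(x-k)^+\chi''(x)\dd x$ with $\chi''\ge0$. Integrating \eqref{eq:key} and \eqref{eq:kinks} against $\frac12\chi''(x)\dd x$ gives
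\[
\int\chi\dd\nu\le\tfrac12\int\chi(a)(L-a)\dd\lambda(a)=\int\bigl((\mu-a)^+\bigr)^2\dd\lambda(a)\le R.
\]
Therefore $\int(\beta-\chi)\dd\nu\ge0$.

\emph{Step 3: $\beta<\chi$ on $(0,1)$.} The hypothesis $b\ge\overline b(\mu)$ is equivalent to
\begin{equation}\label{eq:hyp}
\mu-b\le\mu^2/L,
\end{equation}
and it implies $2b>\mu$ by \eqref{eq:order}. Put $j:=M(k)-\mu$. By Assumption \ref{ass:tail}, $0\le j\le\min\{k,1-\mu\}$. We have $\beta(k)=S(k)e$ with $e:=2(\mu-b)+j-2k$.

If $k\ge\mu$, then $e\le\mu-2b<0$, so $\beta(k)<0=\chi(k)$. If $k<\mu$ and $e\le0$, then $\beta(k)\le0<\chi(k)$. It remains to treat $k<\mu$ and $e>0$. From $S(k)M(k)\le\mu$ and \eqref{eq:hyp},
\[
\beta(k)\le\frac{\mu}{\mu+j}\Bigl(\frac{2\mu^2}{L}+j-2k\Bigr).
\]
It is thus enough to show that the following quantity is positive:
\begin{align*}
D&:=2(\mu+j)(\mu-k)^2-\mu\Bigl(\frac{2\mu^2}{L}+j-2k\Bigr)(L-k)\\
&\phantom{:}=2\mu k\Bigl(L-2\mu+\frac{\mu^2}{L}\Bigr)-j\mu(L-2\mu)-jk(3\mu-2k).
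\end{align*}
Now $L-2\mu>1-\mu>0$ and $j\le k$. By \eqref{eq:hyp}, also $L-2\mu+2\mu^2/L\ge1$. Hence
\[
D\ge k\Bigl[\mu\Bigl(L-2\mu+\frac{2\mu^2}{L}\Bigr)-j(3\mu-2k)\Bigr]\ge k\bigl[\mu-j(3\mu-2k)\bigr].
\]
If $\mu\ge2/3$, then $j\le1/3$, and so $j(3\mu-2k)<\mu$. If $\mu<2/3$, then $j(3\mu-2k)\le k(3\mu-2k)\le\frac98\mu^2<\mu$. In both cases $D>0$.

Steps 2 and 3 force $\nu=0$, and then $V=0$ by \eqref{eq:V}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:symmetric}]
These priors satisfy Assumption \ref{ass:tail} and have mean $1/2$, and $\overline b(1/2)=1/\sqrt8$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:uniform}]
By \eqref{eq:envelope}, $G'(\theta)=2\E[a-\frac12\mid\theta]$ almost everywhere. Since $\E[a]=\frac12$, we get $G(0)=G(1)$. Next,
\[
\ell_a(\theta)-\ell_{1/2}(\theta)=2(a-\tfrac12)(\theta+b-\tfrac12)-(a-\tfrac12)^2.
\]
Taking expectations and using $\Cov(a,\theta)=V$ gives $\int_0^1G=V$. Integration by parts gives
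\[
\int_0^1G=G(0)-\int_0^1(\theta-\tfrac12)G'(\theta)\dd\theta=G(0)-2V.
\]
So $G(0)=3V$. For $x\in(0,1)$, the convex function $G$ lies below its chords over $[0,x]$ and $[x,1]$. Hence $V=\int_0^1G\le\frac12(3V+G(x))$, that is, $G(x)\ge-V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rate}]
Write $\eta:=1-8b^2\in(0,1)$.

\emph{Upper bound.} Let $c:=\frac12-\Delta\in(0,\frac12)$. For all $a$ we have $(\frac c2-a)^+\le(a-c)^2/(2c)$. By \eqref{eq:tangent},
\[
\int(a-c)^2\dd\lambda=(1-2b-2\Delta)d-3V+\Delta^2.
\]
By \eqref{eq:tangent} and Lemma \ref{lem:uniform}, $W(\frac c2)-T(\frac c2)\ge cd-4V$. Inequality \eqref{eq:key} at $x=c/2$ therefore gives
\[
2c(cd-4V)\le(1+2b)\bigl[(1-2b-2\Delta)d-3V+\Delta^2\bigr].
\]
This rearranges to
\[
(6b-1+8\Delta)V\le2d\bigl[\tfrac14-b^2-(b+\Delta)^2\bigr]+(1+2b)\Delta^2.
\]
The square bracket vanishes by the choice of $\Delta$. The coefficient $6b-1+8\Delta=8\sqrt{1/4-b^2}-2b-1$ decreases in $b$, so it is at least $6/\sqrt8-1>1$. This proves the middle inequality of the proposition. The last one follows from $1+2b<2$ and
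\[
\Delta=\frac{\eta}{4\bigl(\sqrt{1/4-b^2}+b\bigr)}\le\frac\eta2.
\]

\emph{Lower bound.} In the proof of Theorem \ref{thm:threshold}(i), take $p=\frac12-\frac\eta4$. Then $H_0(p)=\frac12(1-b)\eta\ge\frac\eta4$. Take $x=\varepsilon\eta$ with $\varepsilon<\frac12$. Since $a_O=\frac12>p$ at $z=1-x$, we have $z(x)>1-x$. For $z\in[z(x),1]$, the numbers $a_L$, $1-z$, $1-a_H$ and $a_I-\frac12$ thus all lie in $[0,x]$.

As $H$ is a polynomial in bounded variables, $H\ge\frac\eta4-Cx$ at $z=z(x)$, for an absolute constant $C$. So a sufficiently small absolute constant $\varepsilon$ makes $H$ positive there. Since $b<1/\sqrt8$, it also ensures \eqref{eq:side} for all $z\in[z(x),1]$. The construction therefore works with this $x$.

If it yields two rounds, then \eqref{eq:q} gives $q\ge a_I-a_O\ge\eta/4$. The action $a_L=x/2\le\frac14$ is taken with probability $qx$, so $V\ge qx/16\ge\varepsilon\eta^2/64$. If it yields one round, then the cutoff is $k=\frac12-2b\in[x,\frac12]$, and $V=k(1-k)/4\ge\varepsilon\eta/8$. Take $c_*=\varepsilon/64$.
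\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mediator}]
No conversation is informative, by Theorem \ref{thm:threshold}. Since $b<\mu$, we can choose $k>0$ with $\mu+M(k)>2k+2b$. By Assumption \ref{ass:tail} and \eqref{eq:order},
\[
\E[\theta\mid\theta\le k]+M(k)<2k+\mu<2k+2b.
\]
After a report above $k$, let the mediator recommend $M(k)$ with probability $q$. In all other cases, let him recommend the conditional mean $a(q)$ of $\theta$ over those cases. Obedience is then optimal. The action $a(q)$ moves continuously from $\mu$ at $q=0$ to $\E[\theta\mid\theta\le k]$ at $q=1$. Hence $a(q)+M(k)=2k+2b$ for some $q\in(0,1)$. Exactly the types above $k$ then strictly prefer the higher action, so truthful reporting is optimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
By Proposition \ref{prop:promise}, the gain attains a maximum over promise systems, and this maximum is at least $V^*(b)$. By Lemma \ref{lem:uniform},
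\[
3V=W(0)-\ell_{1/2}(0)\le b^2-\ell_{1/2}(0)=(\tfrac12-b)^2.
\]
So it suffices to exclude a promise system with $W(0)=b^2$. Suppose that one exists. Since $\ell_a(0)=b^2-(a-b)^2$, the measure $\lambda$ is concentrated on $b$, and $T=\ell_b$.

Let $k$ be the largest point of $[0,1]$ with $W(k)=\ell_b(k)$. By convexity, $W=\ell_b$ on $[0,k]$, and by \eqref{eq:key}, $k\ge b$. Lemma \ref{lem:uniform} gives $-V\le G(k)=3V-(1-2b)k$. As $b>1/8$,
\begin{equation}\label{eq:k}
b\le k\le\frac{4V}{1-2b}=\frac{1-2b}{3}<2b.
\end{equation}

For almost every $\theta<k$, the line $\E[\ell_a(\cdot)\mid\theta]$ supports $W$ at $\theta$ and so equals $\ell_b$. Evaluating it at $0$ shows that $a=b$ almost surely on $\{\theta<k\}$. On this event $w\ge\ell_b$, while $\E[w(x)\mid\theta]=\ell_b(x)$ for $x\le k$. Hence the event
\[
B:=\{a=b\text{ and }w=\ell_b\text{ on }(0,k]\}
\]
contains $\{\theta<k\}$ up to a null set. Note that $B$ is determined by $(a,w)$.

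For $0<\varepsilon<\min\{k,1-k\}$, let $Z:=w(k+\varepsilon)-2w(k)+w(k-\varepsilon)\ge0$. By (P2),
\[
\E[Z\mid\theta]=\xi:=W(k+\varepsilon)-\ell_b(k+\varepsilon)>0.
\]
On $B\cap\{Z>0\}$ we have $w(k+\varepsilon)>\ell_b(k+\varepsilon)$. By convexity, $w>\ell_a$ on all of $[k+\varepsilon,1)$ there, so (P3) implies $\theta<k+\varepsilon$. Property (P1) now yields
\begin{align*}
0=\E[Z\mathbf 1_B(\theta-b)]
&\le\E[Z(\theta-b)\mathbf 1_{\{\theta<k\}}]+\E[Z\mathbf 1_{\{k\le\theta<k+\varepsilon\}}]\\
&=\xi\Bigl(k\Bigl(\frac k2-b\Bigr)+\varepsilon\Bigr).
\end{align*}
Dividing by $\xi$ and letting $\varepsilon\to0$ gives $k\ge2b$, which contradicts \eqref{eq:k}.
\end{proof}

\end{document}
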